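\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\bdy}{\partial}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\PML}{\mathcal{PML}}
\newcommand{\wt}{\widetilde}
\newcommand{\ncl}[1]{\langle\!\langle #1\rangle\!\rangle}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{convention}[equation]{Convention}
\newtheorem{construction}[equation]{Construction}

\begin{document}
\title[Simple loops and products of free groups]{Simple loops, products of free groups, and undecidability of compression}
\author{Claude}
\date{Autonomous unpublished manuscript}

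\begin{abstract}
We show that no algorithm decides whether a homomorphism from a closed surface group to a product of two free groups kills an essential simple closed curve or, equivalently, factors essentially through a free product. This holds in each sufficiently large genus. As consequences, it is undecidable whether a map from a surface to a product of two surfaces compresses, and whether a surface bundle over a surface is a fiber sum.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A map from a surface to a space can be simplified by surgery when it sends some essential simple closed curve to a null-homotopic loop, so one would like to be able to recognize when this happens. Call a homomorphism from a closed surface group \emph{compressible} if its kernel contains such a curve. Every homomorphism to a free group is compressible~\cite{Zie64}, and Gabai showed that a homomorphism to another surface group is compressible as soon as it fails to be injective~\cite{Gab85}.

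The case of a product of two free groups is classical. A Heegaard splitting $V\cup_\Sigma W$ gives a \emph{splitting homomorphism} $\pi_1(\Sigma)\to\pi_1(V)\times\pi_1(W)$, which is compressible exactly when the splitting is reducible. Stallings showed that a homomorphism is compressible if and only if it factors essentially through a free product, and his work and Jaco's identify the Poincar\'e conjecture with the assertion that every epimorphism $\pi_1(\Sigma_g)\to F_g\times F_g$, $g\geq 2$, is compressible~\cite{Sta66,Jac69}. (Homomorphisms to products of free groups were studied further by Ol'shanskii~\cite{Ols89} and, recently, by Kharlampovich and Vdovina~\cite{KV26}.) For general targets, incompressibility is harder to verify than injectivity. Cooper--Manning and Louder constructed non-injective, incompressible homomorphisms to linear groups~\cite{CM15,Lou14}, and Calegari gave certificates of incompressibility, for some examples, using stable commutator length~\cite{Cal13}.

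In this paper, we settle the corresponding decision problem for products of two free groups:

\begin{theorem}\label{thm:main}
There is an integer $g_0$ so that, for each $g\geq g_0$, no algorithm decides whether a homomorphism $\pi_1(\Sigma_g)\to F_2\times F_2$ is compressible.
\end{theorem}

We are not aware of an earlier result of this kind for any target group with solvable word problem. The closest results concern subgroups: Mihailova showed that the membership problem in $F_2\times F_2$ is unsolvable~\cite{Mih58}, and Miller deduced that many other questions about subgroups of such products are, too~\cite{Mil71}. These are statements about the image of a homomorphism. Membership in the kernel is decidable, and the difficulty in Theorem~\ref{thm:main} comes entirely from requiring the curve to be simple.

In our examples, the first coordinate is always the map from $\pi_1(\bdy W)$ to $\pi_1(W)$ for one fixed handlebody $W$. So, Theorem~\ref{thm:main} is a consequence of the following more precise statement.

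\begin{theorem}\label{thm:precise}
There is a finitely presented group $G=\langle X\mid r_1,\dots,r_m\rangle$ with unsolvable word problem and the following property. For each sufficiently large $g$, there are a handlebody $W$ of genus $g$, a finitely generated free group $F$, and a computable assignment of a homomorphism $p_w\colon \pi_1(\bdy W)\to F$ to each word $w\in F(X)$, so that:
\begin{enumerate}[label=(\arabic*)]
\item if $w=1$ in $G$ then $p_w$ kills a non-separating meridian of $W$, and
\item if $w\neq 1$ in $G$ then $p_w$ kills no meridian of $W$.
\end{enumerate}
\end{theorem}

The rank of $F$ is less than $g$. In particular, these examples are not splitting homomorphisms, and we make no claim about deciding whether a Heegaard splitting is reducible.

Since $F_2\times F_2$ embeds in many groups of geometric interest, Theorem~\ref{thm:main} has several applications.

\begin{corollary}\label{cor:targets}
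For $g\geq g_0$, compressibility is undecidable for representations $\pi_1(\Sigma_g)\to \mathit{SL}_4(\ZZ)$, and for maps from $\Sigma_g$ to the closed, non-positively curved $4$-manifold $\Sigma_2\times\Sigma_2$.
\end{corollary}

A surface bundle over a surface is \emph{decomposable} if it is a fiber sum of two bundles whose bases have positive genus. Baykur and Margalit constructed indecomposable bundles with any fiber genus and base genus at least $2$~\cite{BM13}. It turns out that such bundles cannot be recognized:

\begin{corollary}\label{cor:bundles}
For $g\geq g_0$ and $h\geq 2$, no algorithm decides, from its monodromy, whether a $\Sigma_h$-bundle over $\Sigma_g$ is decomposable.
\end{corollary}

Algorithms for compression, like Casson and Long's for surface automorphisms~\cite{CL85}, typically work by showing that if there is a compressing curve then there is a short one. Here, no such bound exists, and no system of checkable certificates accounts for all incompressible maps:

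\begin{corollary}\label{cor:bounds}
For $g\geq g_0$, the incompressible homomorphisms $\pi_1(\Sigma_g)\to F_2\times F_2$ do not form a recursively enumerable set. For the compressible ones, the word length of the shortest essential simple closed curve in the kernel is not bounded by any computable function of the lengths of the images of the generators.
\end{corollary}

The two halves of Theorem~\ref{thm:precise} have quite different proofs. We choose disjoint meridians $d_0,\dots,d_m$ of $W$ which $p_w$ sends to $[z,w],r_1,\dots,r_m$, where $z$ is a new letter. Homeomorphisms of $W$ then let us multiply $w$ by any conjugate of any relator. So, if $w=1$ in $G$, we can reduce to the case that $d_0$ itself is killed. If $w\neq 1$, we have to rule out every meridian. An argument with waves shows that, for a suitably generic $W$, a meridian killed by $p_w$ must already bound a disk in the compression body determined by $d_0,\dots,d_m$. Those meridians are then detected by homology with twisted coefficients.

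\begin{convention}
Surfaces and $3$-manifolds are orientable unless we say otherwise, and $\Sigma_g$ denotes the closed, connected surface of genus $g$. A \emph{meridian} of a handlebody or compression body is an essential simple closed curve in its boundary which bounds a disk; by Dehn's lemma, it is equivalent to ask that the curve be null-homotopic in the $3$-manifold. Homomorphisms are given to algorithms by listing the images of a fixed set of generators. We write $F(X)$ for the free group on $X$ and $\ncl{\,\cdot\,}$ for normal closure.
\end{convention}

The rest of the paper proceeds as follows. Section~\ref{sec:background} collects what we need about multicurves, slides, and aspherical presentations. Section~\ref{sec:waves} contains three lemmas about meridians. Section~\ref{sec:construction} constructs $W$ and $p_w$, and Section~\ref{sec:detect} proves Theorems~\ref{thm:precise} and~\ref{thm:main}. The corollaries are deduced in Section~\ref{sec:applications}.

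\section{Background on multicurves and presentations}\label{sec:background}

\subsection{Labeled multicurves and slides}
Let $\Sigma$ be a closed surface and $F$ a free group. A \emph{labeled multicurve} $\cM$ on $\Sigma$ is a finite collection of disjoint, co-oriented simple closed curves, each labeled by an element of $F$. A path transverse to $\cM$ \emph{reads} an element of $F$: multiply, in order, the labels of the curves it crosses, inverting the label at each negative crossing. This element depends only on the homotopy class of the path relative to its endpoints. So, $\cM$ determines a homomorphism $\pi_1(\Sigma)\to F$, up to conjugation.

Let $\ell$ be a component of $\cM$. Cut $\Sigma$ along $\ell$ and collapse the two new boundary circles to points $\ell^-$ and $\ell^+$, named so that a path crossing $\ell$ positively arrives at $\ell^-$ and departs from $\ell^+$. Call the resulting closed surface $\Sigma_\ell$. Given a loop $\lambda$ in $\Sigma_\ell\setminus\{\ell^+\}$ based at $\ell^-$, not necessarily simple, there is an isotopy of $\Sigma_\ell$, supported near $\lambda$, which starts at the identity and drags $\ell^-$ once around $\lambda$. We can arrange that its final map is the identity near $\ell^-$. That map then induces a homeomorphism of $\Sigma$, which we call a \emph{slide of $\ell$ along $\lambda$}.

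\begin{lemma}\label{lem:slide}
Let $\tau$ be a slide of $\ell$ along $\lambda$. Suppose $\ell$ is labeled $u$ and $\lambda$ reads $v$, and let $\cM'$ be obtained from $\cM$ by changing the label of $\ell$ to $vu$. If $\gamma$ is a path whose endpoints are outside the support of the slide, then $\tau(\gamma)$ reads the same element from $\cM$ that $\gamma$ reads from $\cM'$.
\end{lemma}
\begin{proof}
Cut $\gamma$ at its intersections with $\ell$, giving a sequence of paths in $\Sigma_\ell$. Up to homotopy relative to endpoints in $\Sigma_\ell$, the effect of $\tau$ on these paths is to append $\lambda$ to each one ending at $\ell^-$ and to prepend $\lambda^{-1}$ to each one starting at $\ell^-$. The other components of $\cM$ form a labeled multicurve on $\Sigma_\ell$, so these homotopies do not change what the paths read. Thus, each positive crossing of $\ell$ now contributes $vu$, each negative crossing contributes $u^{-1}v^{-1}$, and nothing else changes.
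\end{proof}

Certain slides also extend over a handlebody which is unrelated to $\cM$. These are the \emph{eyeglass twists} of Freedman and Scharlemann~\cite{FS18}.

\begin{lemma}\label{lem:eyeglass}
Let $W$ be a handlebody with boundary $\Sigma$, and $d$ a meridian of $W$ disjoint from $\ell$. Let $\delta$ be an embedded arc from the negative side of $\ell$ to $d$, with interior disjoint from $\ell\cup d$. Then, for either orientation of $d$, some slide of $\ell$ along $\delta d\delta^{-1}$ extends over $W$.
\end{lemma}
\begin{proof}
Let $c$ be the band sum of $\ell$ and $d$ along $\delta$, so that $\ell$, $d$, and $c$ cobound a pair of pants $P$. Consider the product of Dehn twists $\tau=T_cT_\ell^{-1}T_d^{-1}$. In $\Sigma_\ell$, the curves $c$ and $d$ cobound an annulus containing $\ell^-$. So, $T_cT_d^{-1}$ pushes $\ell^-$ once around that annulus~\cite[Section 4.2]{FM12}, and $\tau^{\pm1}$ are isotopic to slides of $\ell$ along the two loops in the statement.

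Let $D\subset W$ be a disk bounded by $d$. Pushing the interior of $P\cup D$ into $W$ gives a properly embedded annulus. The twist along this annulus extends $T_cT_\ell^{-1}$, and the twist along $D$ extends $T_d$. Hence, $\tau$ extends over $W$.
\end{proof}

\subsection{Aspherical presentations}
A finite presentation is \emph{aspherical} if its presentation $2$-complex is. The group it presents is then torsion-free. We will use the standard fact that a graph of aspherical spaces with $\pi_1$-injective edge maps is aspherical. Our source of undecidability is the theorem of Collins and Miller that there is a finite aspherical presentation of a group with unsolvable word problem~\cite{CM99}. We need a slight refinement:

\begin{lemma}\label{lem:group}
There is a finite aspherical presentation $G=\langle X\mid r_1,\dots,r_m\rangle$, of a group with unsolvable word problem, so that every $r_j$ lies in the commutator subgroup of $F(X)$.
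\end{lemma}
\begin{proof}
Start from Collins and Miller's presentation, with generators $y_i$. Multiplying any generator which is trivial in the group by one which is not, we may assume that every $y_i$ has infinite order. For each $i$, glue a one-holed torus to the presentation complex, identifying its boundary with the loop $y_i$. The result is aspherical, and its fundamental group contains the original group, so has unsolvable word problem. The new complex is homotopy equivalent to the complex of the presentation obtained by substituting a commutator $[u_i,v_i]$ of two new generators for each $y_i$. That presentation has the desired form.
\end{proof}

Fix such a presentation for the rest of the paper, and write $X=\{x_1,\dots,x_n\}$.

\begin{lemma}\label{lem:relation-module}
Let $F$ be a free group with a finite basis containing $X$ and another letter $z$. Suppose that $w\in F(X)$ is nontrivial in $G$. Let $r_0=[z,w]$ and $N=\ncl{r_0,\dots,r_m}\subset F$. Then $N/[N,N]$ is a free $\ZZ[F/N]$-module, with basis the classes of $r_0,\dots,r_m$.
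\end{lemma}
\begin{proof}
Let $K$ be the complex of the given presentation of $F/N$. Up to homotopy equivalence, $K$ is obtained from the presentation complex of $G$ by attaching an annulus with both ends along $w$ and then wedging on circles. Since $w$ has infinite order in $G$, the complex $K$ is aspherical. So, the cellular boundary map $C_2(\wt K)\to H_1(\wt K^{(1)})=N/[N,N]$ of the universal cover is an isomorphism.
\end{proof}

\section{Waves and compression bodies}\label{sec:waves}

This section supplies the tools for showing that a homomorphism kills no meridian. The first lemma moves a question about curves on the outer boundary of a compression body to the inner boundary. The second produces a handlebody whose meridians are far from the curves killed by a given map to a free group. The third says that meridians of a compression body are homologically visible in suitable covers.

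Throughout the section, $S$ is a closed, connected surface of genus at least $2$, and $C$ is a compression body obtained from $S\times[0,1]$ by attaching $1$-handles to $S\times\{1\}$. We identify $S$ with the inner boundary $S\times\{0\}$ and write $\Sigma$ for the outer boundary. So, $\pi_1(C)$ is the free product of $\pi_1(S)$ and a free group. A \emph{disk system} for $C$ is a collection of disjoint, properly embedded disks which cuts $C$ into a copy of $S\times[0,1]$. Each disk leaves two \emph{feet} on $S\times\{1\}$. Sliding one disk over another takes a disk system to a disk system.

The first lemma is a form of Whitehead's wave argument~\cite{Whi36}.

\begin{lemma}\label{lem:wave}
Let $N_1$ and $N_2$ be normal subgroups of $\pi_1(S)$. Suppose $c\subset\Sigma$ is a simple closed curve which is nontrivial in $\pi_1(C)$ but trivial in both $\pi_1(C)/\ncl{N_1}$ and $\pi_1(C)/\ncl{N_2}$. Then there are disjoint (possibly parallel) essential simple closed curves $a_1,a_2\subset S$ with $a_i\in N_i$.
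\end{lemma}
\begin{proof}
Choose a disk system and a representative of the isotopy class of $c$ which together have as few intersection points as possible. The disk system expresses $\pi_1(C)/\ncl{N_i}$ as the fundamental group of a graph of groups, with a single vertex group $\pi_1(S)/N_i$ and trivial edge groups.

If $c$ misses the disks then $c$ is an essential curve on $S\times\{1\}$. Since vertex groups inject, $c$ lies in $N_1\cap N_2$, and we can take $a_1$ and $a_2$ parallel to $c$.

Otherwise, the disks cut $c$ into arcs on $S\times\{1\}$. Call such an arc \emph{returning} if both of its ends are on the same foot. A returning arc can be closed up, inside that foot, to a simple closed curve on $S\times\{1\}$. We claim that this curve is always essential. Suppose not. Then the arc $\alpha$, together with an arc in the boundary of the foot $D^+$, bounds a disk $E\subset S\times\{1\}$ with interior disjoint from $D^+$. Let $D^-$ be the other foot of the same disk $D$. Exactly one of the two disks $E$ and $E\cup D^+$ contains exactly one of $D^+$ and $D^-$. Push the boundary of that disk slightly off $\alpha\cup D^+$, and its interior into $C$, to obtain a properly embedded disk $D'$. Then $D'$ is obtained from $D$ by sliding over the other disks, once for each of their feet that it encloses. So, replacing $D$ by $D'$ gives a disk system. On the other hand, $\bdy D'$ meets $c$ in at least two fewer points than $\bdy D$ does. This contradicts minimality, and proves the claim.

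Since $c$ is trivial in $\pi_1(C)/\ncl{N_i}$, the normal form theorem for graphs of groups gives a returning arc which closes up to a curve $a_i\in N_i$. By the claim, $a_i$ is essential. The two arcs are equal or disjoint, so $a_1$ and $a_2$ can be chosen either disjoint or meeting transversely in a single point, inside a foot. In the second case, the boundary of a regular neighborhood of $a_1\cup a_2$ represents their commutator, so lies in $N_1\cap N_2$. It is essential because $S$ has genus at least $2$, so two parallel copies of it have the desired properties.
\end{proof}

The next lemma adapts Kobayashi's and Hempel's method for producing complicated Heegaard splittings~\cite{Kob88,Hem01}. The additional point is that the curves we need to avoid are not the meridians of a single handlebody.

\begin{lemma}\label{lem:generic}
Fix $h\geq 0$. For all sufficiently large $k$, the following holds. Let $S$ have genus $h+k$, let $\Gamma\subset S$ be a multicurve with $k$ components and connected complement, labeled by a basis $e_1,\dots,e_k$ of $F_k$, and let $\bar p\colon\pi_1(S)\to F_k$ be the associated homomorphism. Then there is a handlebody $W_0$ with boundary $S$ so that $\bar p$ kills no essential simple closed curve which is disjoint from a meridian of $W_0$.
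\end{lemma}
\begin{proof}
The closed, non-orientable surface doubly covered by $\Sigma_h$ has a simplicial triangulation with $k$ vertices, for every large $k$. Lifting gives a triangulation of $\Sigma_h$ in which no edge is a loop, and whose $2k$ vertices come in pairs of equal valence. Remove a small open disk around each vertex. Identify the result with the surface $Z$ obtained by cutting $S$ along $\Gamma$, in such a way that paired vertices correspond to the two sides of a component of $\Gamma$. The edges become essential arcs which cut $Z$ into hexagons; we still call them edges. Since paired vertices have the same valence, the edges can be joined up across $\Gamma$ to form a multicurve $\mu\subset S$. There are no bigons between $\mu$ and $\Gamma$.

Fix a hyperbolic metric on $S$ and represent all curves by geodesics. Call a simple closed geodesic \emph{full} if its intersection with $Z$ contains an arc isotopic to each edge.

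First, if $a$ is full and $a'$ is a simple closed geodesic equal to or disjoint from $a$, then $\bar p(a')\neq 1$. Indeed, $a$ meets every component of $\Gamma$ and cuts $Z$ into disks, so $a'$ crosses $\Gamma$. Every essential arc in $Z$ which is disjoint from the edges is parallel to one of them. So, each arc of $a'\cap Z$ joins two different components of $\bdy Z$. Thus, $a'$ reads a nonempty, cyclically reduced word in the $e_i$.

Second, $[\mu]$ has an open neighborhood $\cU$ in the space $\PML(S)$ of projective measured laminations so that every simple closed curve in $\cU$ is full. If not, there would be curves $a_j\to[\mu]$, none of them full. After passing to a subsequence, they converge in the Hausdorff topology to a lamination containing $\mu$. Since $\mu$ is transverse to $\Gamma$, each arc of $\mu\cap Z$ is then a limit of arcs of $a_j\cap Z$. So, $a_j$ is full for large $j$, a contradiction.

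Now, choose a pseudo-Anosov map $\phi$ with both of its fixed points in $\cU$. (Simple closed curves are dense in $\PML(S)$, and we can conjugate any pseudo-Anosov map by a high power of the Dehn twist along a curve in $\cU$.) Under iteration, a pseudo-Anosov map takes any compact set missing its repelling fixed point into any neighborhood of its attracting fixed point~\cite[Theorem 3.5]{Iva92}. So, $\phi^q(\PML(S)\setminus\cU)\subset\cU$ for some $q$.

Let $V_0$ be a handlebody with boundary $S$ in which the components of $\Gamma$ bound disjoint disks. Then $\bar p$ factors through $\pi_1(V_0)$, so by the first point no meridian of $V_0$ is full. Hence, no meridian of $V_0$ lies in $\cU$. Let $W_0$ be the handlebody whose meridians are the images under $\phi^q$ of those of $V_0$. Every meridian of $W_0$ is full, so the first point gives the result.
\end{proof}

\begin{lemma}\label{lem:lift}
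Let $\theta\colon\pi_1(C)\to Q$ be an epimorphism so that
\begin{enumerate}[label=(\arabic*)]
\item\label{item:handles} the map $\pi_1(C)\to H_1(C)/H_1(S)$ factors through $\theta$, and
\item\label{item:inner} some homomorphism $Q\to\ZZ$ is nonzero on $\theta(\pi_1(S))$.
\end{enumerate}
Let $\wt\Sigma\to\Sigma$ be the induced cover with deck group $Q$. Then every lift of a meridian of $C$ is nonzero in $H_1(\wt\Sigma)$.
\end{lemma}
\begin{proof}
Suppose a lift of the meridian $c$ is null-homologous. Then $c$ is null-homologous, so it separates $\Sigma$ into subsurfaces $T'$ and $T''$ of positive genus. The lift bounds a compact subsurface of $\wt\Sigma$, which is a union of components of the preimages of $T'$ and $T''$. Hence, one of $\pi_1(T')$ and $\pi_1(T'')$ has finite image in $Q$.

A disk bounded by $c$ separates $C$ into pieces $C'\supset T'$ and $C''\supset T''$, where we may assume $S\subset C''$. The map
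\[
H_1(T')\oplus H_1(T'')=H_1(\Sigma)\longrightarrow H_1(C)=H_1(C')\oplus H_1(C'')
\]
is surjective, so it is surjective on each summand. Since $\bdy C'$ has positive genus, $H_1(C')$ is infinite, and since $S\subset C''$, it injects into $H_1(C)/H_1(S)$. So, by~\ref{item:handles}, $\pi_1(T')$ has infinite image in $Q$. The image of $H_1(T'')$ in $H_1(C)$ contains $H_1(S)$ so, by~\ref{item:inner}, $\pi_1(T'')$ also has infinite image in $Q$. This is a contradiction.
\end{proof}

\section{Homomorphisms from words}\label{sec:construction}

We now build the objects appearing in Theorem~\ref{thm:precise}. The surface, the handlebody, and the multicurve will not depend on the word $w$, which enters only as the label of one curve.

For $1\leq j\leq m$, write $r_j$ as a product of $\gamma_j\geq 1$ commutators in $F(X)$. Set $\gamma_0=1$ and $h=n+1+2(\gamma_0+\dots+\gamma_m)$, and let $k\geq 1$ be large enough for Lemma~\ref{lem:generic}. Let $F$ be the free group on
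\[
x_1,\dots,x_n,\quad z,\quad t_0,\dots,t_m,\quad e_1,\dots,e_k.
\]

\begin{construction}\label{const:surface}
Given $w\in F(X)$, let $r_0=[z,w]$. We define a closed surface $\Sigma$ and a labeled multicurve $\cM_w$ on it in three steps.
\begin{enumerate}[label=(\arabic*)]
\item Let $R$ be a closed surface of genus $n+1+k$, and choose $n+1+k$ disjoint curves on $R$ with connected complement. Label $n$ of them by $x_1,\dots,x_n$. Label one more, called $B$, by the identity element. Label the remaining $k$, whose union is called $\Gamma$, by $e_1,\dots,e_k$.

\item For $0\leq j\leq m$, let $Y_j$ be a surface of genus $\gamma_j$ with one boundary component, and choose $2\gamma_j$ disjoint, co-oriented arcs cutting $Y_j$ into a disk. For $j\geq 1$, label the arcs by elements of $F(X)$ so that $\bdy Y_j$ reads $r_j$. For $j=0$, label the two arcs by $z$ and $w$, so that $\bdy Y_0$ reads $r_0$. Let $Y_j^+\cup Y_j^-$ be the double of $Y_j$, and $d_j=Y_j^+\cap Y_j^-$. The arcs double to labeled curves. Write $\ell$ for the curve labeled $w$ in the double of $Y_0$.

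\item For each $j$, join $R$ to $Y_j^+$ by one tube and to $Y_j^-$ by another, attaching the tubes away from the curves chosen so far. Label the waist of the second tube by $t_j$. The first tube carries no label.
\end{enumerate}
Let $p_w\colon\pi_1(\Sigma)\to F$ be the homomorphism determined by $\cM_w$, with respect to a fixed basepoint in $R$.
\end{construction}

The curves $d_j$ are not components of $\cM_w$. Up to conjugation and inversion, $p_w(d_j)=r_j$. Each basis element of $F$ is read by a loop crossing $\cM_w$ exactly once, so $p_w$ is surjective.

The complement of $d_0\cup\dots\cup d_m$ in $\Sigma$ is connected. Let $C$ be the compression body with outer boundary $\Sigma$ obtained by attaching $2$-handles to $\Sigma\times[0,1]$ along these curves. Its inner boundary $S$ is connected, has genus $h+k$, and contains $\Gamma$ as a multicurve with connected complement. Let $\bar p\colon\pi_1(S)\to F(e_1,\dots,e_k)$ and $W_0$ be as in Lemma~\ref{lem:generic}, and define
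\[
W=C\cup_S W_0.
\]
Since $W$ is obtained from $W_0$ by attaching $1$-handles, it is a handlebody. Its genus is
\begin{equation}\label{eq:genus}
g=h+k+m+1,
\end{equation}
and each $d_j$ is a non-separating meridian of $W$.

The map $p_w$ does not factor through $\pi_1(C)$, but a quotient of it does. Let $\kappa\colon F\to F(e_1,\dots,e_k)*F(t_0,\dots,t_m)$ be the homomorphism killing $X$ and $z$.

\begin{lemma}\label{lem:quotient}
There is an identification $\pi_1(C)=\pi_1(S)*F(t_0,\dots,t_m)$ under which $\kappa\circ p_w$ is the composition
\[
\pi_1(\Sigma)\longrightarrow\pi_1(S)*F(t_0,\dots,t_m)\xrightarrow{\ \bar p\,*\,\mathrm{id}\ }F(e_1,\dots,e_k)*F(t_0,\dots,t_m).
\]
In particular, any curve killed by $p_w$ is trivial in $\pi_1(C)/\ncl{\ker\bar p}$.
\end{lemma}
\begin{proof}
The homomorphism $\kappa\circ p_w$ is read from $\Gamma$ and the waists labeled $t_j$. The $j$-th waist and $d_j$ together form the boundary of a subsurface, namely $Y_j^-$ with a disk removed, which contains neither the basepoint nor any other of these curves. So, based loops read the same elements if we move the label $t_j$ from the waist to $d_j$. Now take, as the generators of the free factor of $\pi_1(C)$, loops which miss $\Gamma$ and cross $d_0\cup\dots\cup d_m$ exactly once.
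\end{proof}

\section{Detecting trivial words by meridians}\label{sec:detect}

Here we prove the two parts of Theorem~\ref{thm:precise} in turn, and then deduce Theorem~\ref{thm:main}. As in Markov's work on the homeomorphism problem~\cite{Mar58}, the first part converts a derivation of $w=1$ into a sequence of slides. The purpose of the curve $B$ is to let embedded arcs read arbitrary words.

\begin{proposition}\label{prop:yes}
If $w=1$ in $G$ then $p_w$ kills a non-separating meridian of $W$.
\end{proposition}
\begin{proof}
If $w$ is the empty word then $p_w(d_0)=1$. In general, $w$ is a product of conjugates of $r_1^{\pm1},\dots,r_m^{\pm1}$ in $F(X)$. So, it suffices to show that if $w'=\nu w$, where $w\in F(X)$ is arbitrary and $\nu$ is a conjugate in $F(X)$ of $r_j^{\pm1}$ for some $j\geq 1$, then there is a homeomorphism $\tau$ of $\Sigma$ which extends over $W$ and so that $p_w\circ\tau_*$ is conjugate to $p_{w'}$.

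There is an embedded arc $\delta_0$ from the negative side of $\ell$ to $d_j$ whose interior misses $d_j$, crosses $B$ once positively, and misses the rest of $\cM_w$. To construct it, start in $Y_0^+$, pass through the unlabeled tube to $R$, cross $B$, pass through the unlabeled tube to $Y_j^+$, and end on $d_j$. This is possible because the labeled curves do not disconnect $Y_0^+$, $R$, or $Y_j^+$.

Given $v\in F(X)$, choose a loop $\lambda$ which is based at the negative side of $B$, stays in $R$, does not cross $B$, and reads $v$. Let $\delta$ be the image of $\delta_0$ under a slide of $B$ along $\lambda$. The slide is supported in $R$, so $\delta$ is again an embedded arc from $\ell$ to $d_j$ with interior disjoint from $\ell\cup d_j$. Since $B$ is labeled by the identity, Lemma~\ref{lem:slide} shows that $\delta$ reads $v$.

Starting from the endpoint of $\delta$, which does not depend on $v$, the curve $d_j$ reads a conjugate of $r_j^{\pm1}$ in $F(X)$. So, we can choose $v$ and the orientation of $d_j$ so that $\delta d_j\delta^{-1}$ reads $\nu$. By Lemma~\ref{lem:eyeglass}, some slide $\tau$ of $\ell$ along this loop extends over $W$. By Lemma~\ref{lem:slide}, precomposing $p_w$ with $\tau_*$ changes the label of $\ell$ from $w$ to $\nu w$ and leaves the other labels alone, as desired.
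\end{proof}

\begin{proposition}\label{prop:no}
If $w\neq 1$ in $G$ then $p_w$ kills no meridian of $W$.
\end{proposition}
\begin{proof}
Suppose $c$ is a meridian of $W$ with $p_w(c)=1$. We first show that $c$ is a meridian of $C$. Let $N_1$ be the kernel of $\pi_1(S)\to\pi_1(W_0)$ and let $N_2=\ker\bar p$. Then $c$ is trivial in $\pi_1(C)/\ncl{N_1}=\pi_1(W)$ and, by Lemma~\ref{lem:quotient}, in $\pi_1(C)/\ncl{N_2}$. If $c$ were nontrivial in $\pi_1(C)$, Lemma~\ref{lem:wave} would give a meridian of $W_0$ disjoint from an essential simple closed curve killed by $\bar p$. This contradicts the choice of $W_0$. Thus, $c$ is a meridian of $C$, and in particular
\begin{equation}\label{eq:in-closure}
c\in\ncl{d_0,\dots,d_m}\subset\pi_1(\Sigma).
\end{equation}

Let $N=\ncl{r_0,\dots,r_m}\subset F$ and $Q=F/N$. The composition of $p_w$ with $F\to Q$ is surjective and kills each $d_j$, so it induces an epimorphism $\theta\colon\pi_1(C)\to Q$. Let $\wt\Sigma$ be the corresponding cover of $\Sigma$. Then $\pi_1(\wt\Sigma)=p_w^{-1}(N)$, and $p_w$ induces a map of $\ZZ[Q]$-modules
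\[
(p_w)_*\colon H_1(\wt\Sigma)\longrightarrow N/[N,N].
\]
Choose oriented lifts $\wt d_j$ of the $d_j$ so that $(p_w)_*[\wt d_j]=[r_j]$, and let $\wt c$ be a lift of $c$. By Formula~\eqref{eq:in-closure}, there are $u_0,\dots,u_m\in\ZZ[Q]$ with $[\wt c\,]=\sum_ju_j[\wt d_j]$. Since $p_w(c)=1$, we have $\sum_j u_j[r_j]=0$. By Lemma~\ref{lem:relation-module}, every $u_j$ vanishes, so $[\wt c\,]=0$.

On the other hand, $\kappa$ factors through $Q$, so the exponent sums of the $t_j$ and $e_i$ are well-defined on $Q$. By Lemma~\ref{lem:quotient}, the exponent sums of the $t_j$ identify $H_1(C)/H_1(S)$ with $\ZZ^{m+1}$, while the exponent sum of $e_1$ is nonzero on $\theta(\pi_1(S))$. So, Lemma~\ref{lem:lift} applies and gives $[\wt c\,]\neq 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:precise}]
Take $G$ from Lemma~\ref{lem:group} and $W$, $F$, and $p_w$ from Section~\ref{sec:construction}. Since $k$ can be any sufficiently large integer, by Formula~\eqref{eq:genus} so can $g$. Each generator of $\pi_1(\Sigma)$ crosses the components of $\cM_w$ in a sequence which is independent of $w$. So, its image under $p_w$ is obtained by substituting $w$ into a fixed word, and $w\mapsto p_w$ is computable. The two properties are Propositions~\ref{prop:yes} and~\ref{prop:no}.
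\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix embeddings of the free groups $\pi_1(W)$ and $F$ into $F_2$, and let $\iota\colon\pi_1(\Sigma)\to\pi_1(W)$ be induced by inclusion. An essential simple closed curve lies in the kernel of
\[
(\iota,p_w)\colon\pi_1(\Sigma)\longrightarrow\pi_1(W)\times F\subset F_2\times F_2
\]
if and only if it is a meridian of $W$ killed by $p_w$. So, by Theorem~\ref{thm:precise}, this homomorphism is compressible if and only if $w=1$ in $G$. An algorithm for compressibility would therefore solve the word problem in $G$.
\end{proof}

\section{Other targets and surface bundles}\label{sec:applications}

It remains to prove the corollaries from the introduction. Composing with an injection does not change the kernel of a homomorphism, so Theorem~\ref{thm:main} holds with $F_2\times F_2$ replaced by any finitely generated group containing it.

\begin{proof}[Proof of Corollary~\ref{cor:targets}]
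Both $\mathit{SL}_2(\ZZ)\times\mathit{SL}_2(\ZZ)\subset\mathit{SL}_4(\ZZ)$ and $\pi_1(\Sigma_2\times\Sigma_2)$ contain $F_2\times F_2$. In the second case, a simplicial map realizing a given homomorphism exists on some subdivision of $\Sigma_g$, and can be found by enumeration.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bundles}]
For $h\geq 2$, oriented $\Sigma_h$-bundles over $\Sigma_g$ are classified by conjugacy classes of homomorphisms from $\pi_1(\Sigma_g)$ to the mapping class group $\mathrm{Mod}(\Sigma_h)$~\cite[Section 5.6]{FM12}. A bundle is decomposable exactly when it is trivial over some essential, separating simple closed curve, that is, when the monodromy kills such a curve. If the monodromy kills a non-separating curve $a$ then it also kills the boundary of a regular neighborhood of $a\cup b$, where $b$ meets $a$ once. So, a bundle is decomposable if and only if its monodromy is compressible.

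Thus, we only need to embed $F_2\times F_2$ in $\mathrm{Mod}(\Sigma_h)$. Choose two disjoint one-holed tori in $\Sigma_h$ and, in each, two curves meeting once. The squares of the Dehn twists along either pair generate a free group of rank $2$, because their actions on homology do. These two free groups commute. Their intersection is central in each, hence trivial, so together they generate $F_2\times F_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bounds}]
One can enumerate the essential simple closed curves on $\Sigma_g$ and test whether each is killed by a given homomorphism to $F_2\times F_2$. So, the compressible homomorphisms form a recursively enumerable set. If the incompressible ones did as well, compressibility would be decidable, contradicting Theorem~\ref{thm:main}. Similarly, it is decidable whether an element of $\pi_1(\Sigma_g)$ is represented by an essential simple closed curve~\cite{Chi69}, so a computable bound on length would reduce compressibility to a finite check.
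\end{proof}

\end{document}
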